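\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
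\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\rgamma}{\mathrm{R}\Gamma}

\begin{document}

\title{On the failure of the Perrin-Riou-Stark Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"uy\"ukboduk and Lei conjectured that the Rubin-Stark elements in the maximal $\Z_p$-power extension of a CM field form an exterior product of norm-coherent units. We disprove this conjecture, unconditionally and for every odd prime $p$. In natural families of CM fields it fails with density one, even after $p$ is inverted, and the module of norm-coherent units is not free. We also obtain counterexamples to freeness in prescribed towers of rank at least two, including towers attached to CM elliptic curves at supersingular primes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime, $K$ a CM field of degree $2g$, and $\chi$ a character of $G_K$ of finite order prime to $p$. Write $\widetilde K$ for the compositum of the $\Z_p$-extensions of $K$, and $U$ for the $\chi$-component of the module of norm-coherent units in the corresponding tower. Under mild conditions on $\chi$, this is a module of rank $g$ over the Iwasawa algebra $\Lambda$ of $\widetilde K/K$.

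The conjecture of Rubin \cite{Rub96} predicts that the Rubin-Stark elements of the finite layers define an element of the exterior power bidual $\bigcap^g_\Lambda U$. B\"uy\"ukboduk and Lei \cite[Conj.~4.14]{BL15} proposed the stronger \textit{Perrin-Riou-Stark Conjecture}, that this element has the form $u_1\wedge\dots\wedge u_g$ with $u_i\in U$. Their explicit reciprocity conjecture for CM abelian varieties is formulated by twisting the $u_i$, and versions of the same prediction are used in \cite{Buy18} and \cite{Buy15}.

Bullach, Burns and Sano \cite{BBS} showed how to twist elements of the bidual directly. They also pointed out that the proof in \cite[Lem.~4.11]{BL15} that $U$ is free contains an error. They showed that freeness would reduce the Perrin-Riou-Stark Conjecture to Rubin's conjecture, that it holds if the $\chi$-part of the class group vanishes, and that otherwise it forces the unramified Iwasawa module to have codimension at most two \cite[Prop.~5.5, Rem.~5.6]{BBS}. This left open both the freeness of $U$ and the conjecture itself.

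In this article we settle both questions in the negative. We start from any CM field of degree at least four for which the $\chi$-part of the class group vanishes, and consider cyclic extensions $K$ of degree $p$ that ramify at one pair of conjugate primes. Theorem \ref{main} shows that, outside a set of primes of density zero, $U$ is free \textit{only} in the case of trivial class group found in \cite{BBS}. In the remaining cases $U[1/p]$ is not projective, and no non-zero constant multiple of the family of Rubin-Stark elements comes from $\bigwedge^g_\Lambda U$. The last assertion is unconditional for quadratic $\chi$. For general $\chi$ it uses Rubin's conjecture, which is a standing assumption in \cite{BL15}. Corollary \ref{every p} gives infinitely many unconditional counterexamples for each odd $p$.

Over a $\Z_p$-extension the module of norm-coherent units is always free. Theorem \ref{prescribed} shows that this can fail in a prescribed tower of any rank $d\ge 2$, and exhibits fields in which the Rubin-Stark element must be multiplied by exactly $p^{d-1}$ to become an exterior product of universal norms. This applies to the two-variable towers of \cite{Buy18} (see Corollary \ref{elliptic}).

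The obstruction, described in \S\ref{sec2}, compares exterior products of units with a determinantal element of the kind introduced by Burns and Sano \cite{BS21}. (For the theory of such elements in Iwasawa towers, see Bullach and Daoud \cite{BD21}.) To apply it we need non-zero unramified Iwasawa modules of codimension at least three. Sharifi \cite[Cor.~4.3]{Sha08} obtained large codimension for certain cyclotomic fields by means of cup products, and the relevance of his result was noted in \cite[Rem.~5.6]{BBS}. We use instead a presentation that refines genus theory (Proposition \ref{presentation}), together with a general position argument for Frobenius elements. The idea of shaping Iwasawa modules by tame extensions chosen with Chebotarev's theorem appears in work of Ozaki \cite{Oza04}.

We do not prove or disprove Rubin's conjecture or the Soul\'e-Stark Conjecture of \cite{BBS}. Our examples are compatible with both, and show that the biduals in the formulation of the latter cannot be replaced by exterior powers (see Remark \ref{twists}).

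\section{Rubin-Stark elements and norm-coherent units}\label{sec2}

Throughout, $p$ is an odd prime, $\omega$ is the Teichm\"uller character, and an isomorphism $\C\cong\C_p$ is fixed. In this section $K$ is a CM field of degree $2g$ and $\chi\colon G_K\to\overline{\Q}_p^\times$ is a character of finite order prime to $p$. We call a finite place \textit{$\chi$-split} if $\chi$ is trivial on its decomposition group. We always assume the conditions of \cite[\S5.2.1]{BBS}.

\begin{hypothesis}\label{adm}
One has $\chi\neq\omega$, and no $p$-adic place of $K$ is $\chi$-split.
\end{hypothesis}

These conditions imply that $\chi\ne1$, and they persist in Galois $p$-extensions of $K$.

\subsection{Galois cohomology}

Let $L$ be the field cut out by $\chi$. Put $\cO:=\Z_p[\im\chi]$ and write $\F:=\cO/p$ for its residue field. Let $S$ consist of the places of $K$ that are infinite, $p$-adic or ramified in $L$. For a finite abelian $p$-extension $M$ of $K$ we set
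\[
U(M):=(\Z_p\otimes\cO_{LM}^\times)_\chi,\qquad X(M):=(\Z_p\otimes\Cl(LM))_\chi .
\]
No finite place in $S$ is $\chi$-split, so $S$-units and $S$-class groups give the same modules. For an infinite abelian pro-$p$ extension $\cK/K$ we define $U(\cK)$ and $X(\cK)$ as the inverse limits under the norm maps.

Fix a $\Z_p^d$-extension $\cK/K$ with $d\geq1$, and put $\Gamma:=\Gal(\cK/K)$ and $\Lambda:=\cO[[\Gamma]]$. We write $\gamma\colon G_K\to\Gamma$ for the projection.

\begin{lemma}\label{complex}
There is an exact sequence of $\Lambda$-modules
\[
0\to U(\cK)\to\Lambda^{s+g}\xrightarrow{\ \theta\ }\Lambda^s\to X(\cK)\to0
\]
such that, for every field $M$ between $K$ and $\cK$, the kernel and cokernel of $\theta\otimes_\Lambda\cO[[\Gal(M/K)]]$ are $U(M)$ and $X(M)$, compatibly with norms.
\end{lemma}

\begin{proof}
This is standard (cf.\ \cite[Lem.~2.10]{BBS}). Let $\T$ be the twist of $\Lambda(1)$ by $(\chi\gamma)^{-1}$. The complex $\rgamma(\cO_{K,S},\T)$ is perfect and commutes with change of coefficients. Since $\chi\neq\omega$, the residual representation has cohomology only in degrees one and two. Hence the complex is represented by free modules in these degrees, whose ranks differ by $g$ by Tate's Euler characteristic formula. Shapiro's lemma and Kummer theory identify the cohomology, the Brauer group contributing nothing because no finite place in $S$ is $\chi$-split.
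\end{proof}

In particular $X(\cK)$ is torsion, and it vanishes if and only if $X(K)$ does. In that case $U(\cK)$ is free of rank $g$. If $\fP$ is a minimal prime of the support of $X(\cK)$ and $\hgt\fP\geq2$, then the Auslander-Buchsbaum formula gives
\begin{equation}\label{pd}
\pd_{\Lambda_\fP}U(\cK)_\fP=\hgt\fP-2 .
\end{equation}

\subsection{The Perrin-Riou-Stark Conjecture}

Order the infinite places of $K$ and choose a place of $L\cK$ above each. For a finite extension $M$ of $K$ in $\cK$, with group $G$, the Dirichlet regulator is then an isomorphism
\[
\lambda_M\colon\C_p\otimes_\cO U(M)\xrightarrow{\sim}\C_p[G]^g .
\]
The $\chi$-component of the Rubin-Stark element of $(LM/K,S)$ is the element $\eta_M$ of $\C_p\otimes_\cO\bigwedge^g_{\cO[G]}U(M)$ whose image under $\bigwedge^g\lambda_M$ takes, at each character $\xi$ of $G$, the value $L_S^*((\chi\xi)^{-1},0)$. Here the star denotes the leading coefficient.

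\begin{conjecture}[${\rm PRS}(\cK,\chi)$]\label{prs}
There are $u_1,\dots,u_g\in U(\cK)$ such that $u_1\wedge\dots\wedge u_g$ maps to $\eta_M$ for every finite extension $M$ of $K$ in $\cK$.
\end{conjecture}

The conjecture of B\"uy\"ukboduk and Lei, as stated in \cite[Conj.~5.3]{BBS}, is ${\rm PRS}(\widetilde K,\chi)$. It implies ${\rm PRS}(\cK,\chi)$ for every $\cK$.

Let $z\in\bigwedge^g\Lambda^{s+g}$ be the contraction of the standard generator of $\bigwedge^{s+g}\Lambda^{s+g}$ with the $s$ rows of $\theta$. Its coordinates are, up to sign, the $s\times s$ minors of $\theta$, and over the fraction field of $\Lambda$ it spans the top exterior power of $U(\cK)$. For a character $\xi$ of $\Gamma$ of finite order, the specialisation $z(\xi)$ is non-zero, because class groups are finite. So the $\xi$-component of the Rubin-Stark element equals $w(\xi)z(\xi)$ for a unique $w(\xi)\in\C_p^\times$. The Smith normal form shows that
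\begin{equation}\label{z1}
\cO\cdot z(1)=\mathrm{Fitt}_\cO(X(K))\cdot{\bigwedge}^g_\cO U(K).
\end{equation}

To control $w(\xi)$ we use the following hypothesis.

\begin{hypothesis}\label{index}
At least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\chi$ is quadratic.
\item The Rubin-Stark Conjecture holds for all finite abelian extensions of $K$, and $\chi^2\ne\omega$ if $p=3$.
\end{enumerate}
\end{hypothesis}

\begin{lemma}\label{units}
Assume Hypothesis \ref{index}, and that $\cK$ contains the cyclotomic $\Z_p$-extension. Then $w(1)\in\cO^\times$. If moreover $\eta_M\in\Q_p\otimes_{\Z_p}\bigwedge^gU(M)$ for all $M$, then $|w(\xi)|=1$ for all $\xi$.
\end{lemma}

\begin{proof}
In case (b) we apply \cite[Thm.~4.4]{BBS}, which rests on \cite{BSS19}. Since $p\nmid[L:K]$, it asserts that $(\eta_M)_M$ is the image of a $\Lambda$-basis of the inverse determinant of the complex in Lemma \ref{complex}. That is, $(\eta_M)_M\in\Lambda^\times z$, and both claims follow.

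In case (a) we have $\cO=\Z_p$. Take $M/K$ cyclic with group $G$, and extend $\lambda_M$ to a $\C_p[G]$-linear map $\tilde\lambda\colon\C_p[G]^{s+g}\to\C_p[G]^g$. Let $\delta\in\C_p[G]^\times$ be the determinant of the endomorphism $(\theta,\tilde\lambda)$ of $\C_p[G]^{s+g}$. The regulator of $z$ is $\pm\delta$, so
\[
w(\xi)=\pm L_S^*((\chi\xi)^{-1},0)/\xi(\delta).
\]
The product $\prod_\xi\xi(\delta)$ over the characters of $G$ is the determinant of $(\theta,\tilde\lambda)$ over $\C_p$. Up to $\Z_p^\times$ it is therefore $|X(M)|\cdot R$, where $R$ is the determinant of $\lambda_M$ with respect to $\Z_p$-bases of $U(M)$ and $\Z_p[G]^g$.

The product of the numerators is $\zeta_{LM}^*(0)/\zeta_M^*(0)$ times Euler factors equal to $1$ or $2$. By the class number formula this is also $|X(M)|\cdot R$ up to $\Z_p^\times$. Indeed, the ratio of the regulators of $LM$ and $M$ is the relative regulator up to a power of $2$, and $LM$ and $M$ contain the same $p$-power roots of unity because $\chi\ne\omega$. Hence $\prod_\xi w(\xi)\in\Z_p^\times$.

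Taking $M=K$ gives the first claim. If $\eta_M$ is rational over $\Q_p$, then $w$ commutes with $\Gal(\overline\Q_p/\Q_p)$, which permutes the faithful characters of $G$ transitively. The second claim follows by induction on $|G|$.
\end{proof}

\subsection{The obstruction}

\begin{proposition}\label{obstruction}
Assume Hypothesis \ref{index}, that $\cK$ contains the cyclotomic $\Z_p$-extension, and that $X(\cK)$ is pseudo-null.
\begin{enumerate}[label=(\roman*)]
\item If $U(\cK)$ is not free, then $\eta_K$ is not in the image of $\bigwedge^g_\Lambda U(\cK)$. In particular, ${\rm PRS}(\cK,\chi)$ is false.
\item If $U(\cK)[1/p]$ is not projective over $\Lambda[1/p]$, then there are no $x\in\bigwedge^g_\Lambda U(\cK)$ and $a\in\cO\setminus\{0\}$ such that $x$ maps to $a\eta_M$ for all $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $U:=U(\cK)$. The image of any $x\in\bigwedge^gU$ in $\bigwedge^g\Lambda^{s+g}$ is $f_xz$ for some $f_x$ in the fraction field of $\Lambda$. By pseudo-nullity the coordinates of $z$ have no common prime factor, so $f_x\in\Lambda$.

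We claim that $f_x\in\fP$ for every prime $\fP$ at which $U_\fP$ is not free. By linearity we may take $x=u_1\wedge\dots\wedge u_g$. Suppose that $f_x\notin\fP$. At each prime of height at most one inside $\fP$, the vector $f_xz$ is unimodular. There the $u_i$ span a direct summand of rank $g$ of the localisation of $\Lambda^{s+g}$, and so form a basis of the localisation of $U$. A free $\Lambda_\fP$-module is the intersection of its localisations in height one, and $U_\fP$ is torsion-free. Hence the $u_i$ are a basis of $U_\fP$, which proves the claim.

If $U$ is not free, then every $f_x$ lies in the maximal ideal. The image of $\bigwedge^gU$ in $\bigwedge^g_\cO U(K)$ is then contained in $p\cO\cdot z(1)$, whereas $\eta_K\in\cO^\times z(1)$ by Lemma \ref{units}. This proves (i).

Suppose that $x$ and $a$ are as in (ii). Then every $\eta_M$ is rational, and Lemma \ref{units} gives $|f_x(\xi)|=|a|$ for all $\xi$ of finite order. Write $f_x=p^\mu f$ with $f\in\Lambda\setminus p\Lambda$. We claim that $\sup_\xi|f(\xi)|=1$. For $d=1$ this follows from Weierstrass preparation. For $d>1$ the factorial ring $\F[[\Gamma]]$ has infinitely many pairwise non-associate primes $\delta-1$ with $\delta\in\Gamma\setminus\Gamma^p$. One of them does not divide $f$ modulo $p$, and we conclude by induction on passing to $\Gamma/\delta^{\Z_p}$.

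As $|f(\xi)|$ is independent of $\xi$, we get $|f(1)|=1$, so $f$ is a unit. But $f_x$ lies in a prime that does not contain $p$, by the first claim. This contradiction proves (ii).
\end{proof}

\section{Genus theory}\label{sec3}

From now on $K_0$ is a CM field of degree $2r$ with maximal totally real subfield $F_0$, and $\chi$ is a character of $G_{K_0}$ of order prime to $p$ that cuts out a field $L_0$. We use the same letter for its restrictions, and $S$ now refers to $K_0$. Fix a complex conjugation $c\in G_{F_0}$, and put $h^c:=chc$ and $\chi^c(h):=\chi(h^c)$ for $h\in G_{K_0}$. The field
\[
L_1:=L_0\cdot c(L_0)(\mu_p)
\]
is abelian over $K_0$ and Galois over $F_0$, of degree prime to $p$. We assume the following.

\begin{hypothesis}\label{base}
The pair $(K_0,\chi)$ satisfies Hypothesis \ref{adm}, and $X(K_0)=0$.
\end{hypothesis}

For a finite set $S'\supseteq S$ and a finite abelian $p$-extension $M/K_0$ unramified outside $S'$, class field theory gives an exact sequence
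\begin{equation}\label{brauer}
0\to(\Z_p\otimes\Cl_{S'}(L_0M))_\chi\to H^2(\cO_{M,S'},\cO(1)(\chi^{-1}))\to\bigoplus_{v}\cO\to0,
\end{equation}
where $v$ runs over the $\chi$-split places of $M$ above $S'$ and the last map is localisation.

\subsection{Auxiliary extensions}

A cyclic extension of $F_0$ of degree $p$ is totally real, so its compositum with $K_0$ is a CM field. We call a prime of $F_0$ \textit{auxiliary} if no prime of $K_0$ above it is $\chi$-split.

\begin{lemma}\label{aux}
Suppose that $\chi$ is non-trivial on $G_{K_0(\mu_p)}$.
\begin{enumerate}[label=(\roman*)]
\item Let $\Sigma$ be a finite set of places of $F_0$ that contains the infinite and $p$-adic places. Every family of local characters at $\Sigma$ of order dividing $p$ comes from a character $G_{F_0}\to\mu_p$ that, outside $\Sigma$, ramifies only at auxiliary primes.
\item There is a cyclic CM extension of $K_0$ of degree $p$ in which all $p$-adic places split and which again satisfies Hypothesis \ref{base}.
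\end{enumerate}
\end{lemma}

\begin{proof}
By Poitou-Tate duality \cite[Ch.~IX, \S2]{NSW}, claim (i) holds if every $\alpha\in F_0^\times$ that is not a $p$-th power remains a non-$p$-th power at infinitely many auxiliary primes. A group is not the union of two proper subgroups, so some $h\in\Gal(L_1/K_0(\mu_p))$ has $\chi(h)\neq1$ and $\chi^c(h)\ne1$. The fields $L_1$ and $F_0(\mu_p,\alpha^{1/p})$ have coprime degrees over $F_0(\mu_p)$. Hence $h$ has an extension to $L_1(\alpha^{1/p})$ that moves $\alpha^{1/p}$, and Chebotarev's theorem supplies the required primes.

For (ii), use (i) to find a character that is trivial at the $p$-adic places, is unramified and non-trivial at one further prime, and ramifies only at auxiliary primes. Let $K/K_0$ be the resulting extension, and let $S'$ be the union of $S$ and the set of primes ramified in $K$. No finite place in $S'$ is $\chi$-split. So the middle term of \eqref{brauer} is $X(M)$ for both $M=K_0$ and $M=K$. As $H^2$ is right exact, the module of $\Gal(K/K_0)$-coinvariants of $X(K)$ is $X(K_0)=0$. Thus $X(K)=0$.
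\end{proof}

\subsection{A presentation of the Iwasawa module}\label{sec pres}

Let $\cK_0/K_0$ be a $\Z_p^d$-extension that contains the cyclotomic $\Z_p$-extension, with group $\Gamma$ and projection $\gamma\colon G_{K_0}\to\Gamma$. Fix a primitive $p$-th root of unity $\zeta$ and set
\[
\Lambda:=\cO[[\Gamma]],\qquad\Lambda':=\cO[\zeta][[\Gamma]],\qquad\pi:=\zeta-1,\qquad\Omega:=\F[[\Gamma]]=\Lambda'/\pi .
\]
The ring $\Lambda'$ is regular of dimension $d+1$. We write $\m'$ and $\m$ for the maximal ideals of $\Lambda'$ and $\Omega$.

By Hypothesis \ref{base} and Lemma \ref{complex}, the module $U(\cK_0)$ is free of rank $r$, and
\[
U(\cK_0)/p=H^1(\cO_{K_0,S},\Omega(\rho)),\qquad\text{where }\rho:=\omega(\chi\gamma)^{-1}.
\]
Choose cocycles $\kappa_1,\dots,\kappa_r\colon G_{K_0}\to\Omega(\rho)$ that represent an $\Omega$-basis of this module, and write $\kappa:=(\kappa_1,\dots,\kappa_r)$.

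Let $\varphi,\varphi'\colon G_{K_0}\to\mu_p$ be characters. Let $Q$ be the set of $\chi$-split primes at which $\varphi$ ramifies. Assume that $m:=|Q|>0$ and that $\varphi'$ is unramified at every $\chi$-split prime. For an integer $i$, let $K^{(i)}$ be the field cut out by $\varphi\varphi'^{\,i}$. The primes in $Q$ do not divide $p$, so $K^{(i)}\cap\cK_0=K_0$ and $\Nm\q\equiv1\pmod p$ for $\q\in Q$. (The character $\varphi'$ is needed only in \S\ref{sec5}; in \S\ref{sec4} it is trivial.)

\begin{proposition}\label{presentation}
The $\Lambda$-module $X(K^{(i)}\cK_0)$ is isomorphic to the cokernel of an $m\times(m+r)$ matrix
\[
\Theta_i=(D_i+\pi A_i\mid B_i)
\]
over $\Lambda'$, with rows indexed by $Q$, that has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $D_i$ is diagonal, with entries $\Nm\q\cdot(\gamma(\Fr_\q)^{-1}\varphi'(\Fr_\q)^{-i}-1)$.
\item The reductions of $A_i$ and $B_i$ modulo $\m'$ do not depend on $i$.
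\item Modulo $(\pi,\gamma(\Fr_\q)-1)$, row $\q$ of $B_i$ is a unit multiple of $\kappa(\Fr_\q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ and $G'$ be two copies of $\mu_p$, and let $R$ be the local ring $\Lambda[G\times G']$. Put $t:=\sigma-1$, where $\sigma\in G$ corresponds to $\zeta$. Let $\T$ be the twist of $R(1)$ by $(\chi\Psi)^{-1}$, where
\[
\Psi:=(\gamma,\varphi,\varphi')\colon G_{K_0}\to\Gamma\times G\times G'\subset R^\times .
\]
Let $S'$ be obtained from $S$ by adding the primes at which $\varphi$ or $\varphi'$ ramifies. Its $\chi$-split primes are exactly those in $Q$. By \eqref{brauer} and Hypothesis \ref{base}, localisation identifies $H^2$ of the residual representation with $\F^Q$. As in Lemma \ref{complex}, the complex $\rgamma(\cO_{K_0,S'},\T)$ therefore has a minimal representative $\vartheta\colon R^{m+r}\to R^m$ in degrees one and two.

We compute $\vartheta$ by localising. For $\q\in Q$ the decomposition group acts on $\T$ through its maximal pro-$p$ quotient. This quotient has the same cohomology, and is generated by an inertia element $\tau$ and a Frobenius element $f$ with the single relation $f\tau f^{-1}=\tau^{\Nm\q}$ (see \cite[Ch.~VII, \S5]{NSW}). So the local cohomology is computed by a complex $R\to R^2\to R$. The middle term records the values $(a,b)$ of a cochain at $(\tau,f)$, and the last map is
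\[
(a,b)\mapsto\bigl(f-(1+\tau+\dots+\tau^{\Nm\q-1})\bigr)a+(1-\tau^{\Nm\q})b .
\]
We may choose $f$ with $\varphi(f)=1$. Then $f$ acts as $\Nm\q\cdot\delta_\q^{-1}$, where $\delta_\q:=(\gamma(f),\varphi'(f))\in\Gamma\times G'$, and $\tau$ acts as a generator of $G$. The last map is therefore
\begin{equation}\label{local}
(a,b)\mapsto\Nm\q\,(\delta_\q^{-1}-1)a+t(e_\q a+v_\q b)
\end{equation}
for some $e_\q\in R$ and $v_\q\in R^\times$.

Represent localisation at $Q$ by a map of complexes. In degree two it is bijective modulo the maximal ideal, hence bijective, and we choose the basis so that it is the identity. Write its component in degree one as $(a_\q,b_\q)_{\q\in Q}$. Then row $\q$ of $\vartheta$ is obtained by substituting the linear forms $a_\q,b_\q\colon R^{m+r}\to R$ in \eqref{local}.

Now specialise to $\Lambda$ by sending $G\times G'$ to $1$. No finite prime splits completely in $\cK_0$. Hence, in the limit over $\cK_0$ or $K^{(i)}\cK_0$, the groups of divisors supported on $S'\setminus S$ vanish, and enlarging $S$ to $S'$ changes neither $U$ nor $X$. Since $X(\cK_0)=0$, the sequence \eqref{brauer} shows that the specialisation of $\vartheta$ has the same image as the injective matrix
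\[
\overline D:=\mathrm{diag}\bigl(\Nm\q\,(\gamma(\Fr_\q)^{-1}-1)\bigr).
\]
But that specialisation is $\overline D\circ a$, where $a:=(a_\q)_\q$. So $a$ is surjective over $\Lambda$, with kernel $U(\cK_0)$. By Nakayama's lemma it is surjective over $R$.

Choose a basis of $R^{m+r}$ in which $a=(1\mid0)$, and whose last $r$ vectors lift the classes of $\kappa_1,\dots,\kappa_r$. In this basis
\[
\vartheta=(D+tA\mid tB),\qquad D=\mathrm{diag}\bigl(\Nm\q\,(\delta_\q^{-1}-1)\bigr),
\]
where row $\q$ of $B$ consists of the values of $v_\q b_\q$ on the last $r$ vectors. An unramified local class with values in $\Omega(\rho)$ has a well-defined value at $f$ in $\Omega/(\gamma(f)-1)$. So the image of this row in $\Omega/(\gamma(f)-1)$ is a unit multiple of $\kappa(f)$.

Finally, specialise to $\Lambda[G]$ along $G\times G'\to G$, $(x,y)\mapsto xy^i$, and denote the resulting matrices by a subscript $i$. Put $P:=\Lambda[G]^m$ and $Y:=P/\im\vartheta_i$. The limit of \eqref{brauer} identifies $X(K^{(i)}\cK_0)$ with the kernel of
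\[
Y\to\bigoplus_{\q\in Q}\Lambda/(\gamma(\Fr_\q)-1)=Y/tY,
\]
that is, with $tP/(tP\cap\im\vartheta_i)$. As $D_i\equiv\overline D$ modulo $t$, one has $\vartheta_i(x,y)\in tP$ if and only if $x\in tP$. Therefore
\[
tP\cap\im\vartheta_i=t\cdot\im(D_i+tA_i\mid B_i).
\]
Multiplication by $t$ identifies $\Lambda'=\Lambda[G]/(1+\sigma+\dots+\sigma^{p-1})$ with $t\Lambda[G]$. This gives the stated presentation. Properties (i) and (iii) were shown above, and (ii) holds because $A_i$ and $B_i$ are specialisations of fixed matrices over the local ring $R$.
\end{proof}

\subsection{Kummer theory}

The extensions that we use come from $F_0$, so their ramified primes occur in conjugate pairs. We therefore need the joint distribution of $\kappa(h)$ and $\kappa(h^c)$. Assume that $\cK_0$ is Galois over $F_0$, and put $N:=G_{L_1\cK_0}$. This group acts trivially on $\Omega(\rho)$.

\begin{lemma}\label{kummer}
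The cocycles $\kappa_j$ can be chosen so that the following holds.
\begin{enumerate}[label=(\roman*)]
\item If $\chi^c$ is not conjugate to $\chi$ over $\Q_p$, then $n\mapsto(\kappa(n),\kappa(n^c))$ maps $N$ onto $\Omega^r\times\Omega^r$.
\item Suppose that $\chi^c=\iota\circ\chi$ with $\iota\in\mathrm{Aut}(\cO/\Z_p)$, and extend $\iota$ to $\Omega$ by letting it act on $\Gamma$ as $c$. Then $\kappa$ maps $N$ onto $\Omega^r$, and there are signs $\varepsilon_j$ with
\[
\kappa_j(h^c)=\varepsilon_j\,\iota(\kappa_j(h))\qquad\text{for all }h\in G_{K_0}.
\]
If $\chi^c\ne\chi$, then all $\varepsilon_j$ are $1$. If $L_0$ is a CM field, then $\chi^c=\chi$ and all $\varepsilon_j$ are $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
One has $\Gal(L_1\cK_0/K_0)=\Delta\times\Gamma$ with $\Delta$ of order prime to $p$. The closed subgroup $\kappa(N)$ of $\Omega^r$ is stable under the values of $\rho$, which generate $\Omega$ as a topological ring. So it is an $\Omega$-submodule. If it were proper, a non-trivial $\F$-linear combination of the $\kappa_j$ modulo $\m$ would vanish on $N$. Its class would then come from $H^1(\Delta\times\Gamma,\F(\omega\chi^{-1}))$, which is zero since $\chi\ne\omega$. This is impossible, as the $\kappa_j$ modulo $\m$ represent a basis of $H^1(\cO_{K_0,S},\F(\omega\chi^{-1}))$. Thus $\kappa(N)=\Omega^r$ for any choice of cocycles.

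In case (i), the two factors of $\Omega^r\times\Omega^r$ are isotypic for non-isomorphic simple $\F_p[\Delta]$-modules. The image of $N$ is $\Delta$-stable and surjects onto each factor, so it is the whole product.

In case (ii) one has $\iota^2=1$ and $\rho(h^c)=\iota(\rho(h))$. Hence $x^*(h):=\iota(x(h^c))$ defines an $\iota$-semilinear involution on cocycles and on cohomology. As $p$ is odd, the classes of cocycles with $x^*=\pm x$ generate the cohomology. As $\Omega$ is local, they contain a basis. If $\iota$ is non-trivial on $\F$, we can change any sign by multiplying by an element $e\in\F^\times$ with $\iota(e)=-e$.

If $L_0$ is a CM field, then $c$ commutes with $\Gal(L_0/K_0)$, so $\chi^c=\chi$. Also $c$ acts trivially on $U(K_0)$, since the minus part of $\Z_p\otimes\cO_{L_0}^\times$ consists of roots of unity. The involution sends the Kummer class of a unit $u$ to the negative of that of $c(u)$. It therefore acts as $-1$ on $U(K_0)/p$.
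\end{proof}

\section{The maximal $\Z_p$-power extension}\label{sec4}

\subsection{Statement of the main result}

Let $S_0$ be the set of places of $F_0$ below $S$. Let $V$ be the group of $\alpha\in F_0^\times$ whose valuation at every prime outside $S_0$ is divisible by $p$. Then $V/(F_0^\times)^p$ is finite. We write $\cQ$ for the set of primes $q\notin S_0$ of $F_0$ that split completely in $L_1(V^{1/p})$.

For each $q\in\cQ$ there is a cyclic extension $F_q/F_0$ of degree $p$ that is ramified exactly at $q$ and split at $S_0$. This is a form of the theorem of Gras and Munnier \cite{GM98} (see also \cite{Mai18}). Indeed, by class field theory, the inertia group at $q$ in the maximal elementary abelian $p$-extension that is unramified outside $q$ and split at $S_0$ is the quotient of $\cO_{F_{0,q}}^\times\otimes\F_p\cong\F_p$ by the image of $V$, and this image is trivial. We fix any such $F_q$ and set
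\[
K_q:=K_0F_q .
\]
This is a CM field of degree $2g$ with $g=pr$.

\begin{theorem}\label{main}
Assume Hypothesis \ref{base} and $r\geq2$. Then there is a subset $\cQ'\subseteq\cQ$ of relative density one such that the following holds for $K=K_q$ whenever $q\in\cQ'$ and $X(K)\ne0$.
\begin{enumerate}[label=(\roman*)]
\item Every prime in the support of $X(\widetilde K)$ has height at least $r+1$, and $U(\widetilde K)[1/p]$ has projective dimension at least $r-1$. In particular, $U(\widetilde K)$ is not free.
\item Suppose that $(K,\chi)$ satisfies Hypothesis \ref{index}, as it does if $\chi$ is quadratic. Then the Perrin-Riou-Stark Conjecture ${\rm PRS}(\widetilde K,\chi)$ is false. More precisely, $\eta_K$ is not in the image of $\bigwedge^gU(\widetilde K)$, and for no $a\in\cO\setminus\{0\}$ does the family $(a\eta_M)_M$ come from $\bigwedge^gU(\widetilde K)$.
\end{enumerate}
Moreover, $X(K_q)\ne0$ for a set of $q\in\cQ$ of positive density, and for all $q\in\cQ$ if $L_0$ is a CM field.
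\end{theorem}

\begin{remark}
If $X(K_q)=0$, then $U(\widetilde K_q)$ is free and ${\rm PRS}(\widetilde K_q,\chi)$ follows from the Rubin-Stark Conjecture, by \cite[Prop.~5.5]{BBS}. So for $q\in\cQ'$, and under Hypothesis \ref{index}(b), the conjecture holds if and only if $X(K_q)=0$.
\end{remark}

\subsection{The proof of Theorem \ref{main}}

Let $\cK_0$ be the compositum of the cyclotomic $\Z_p$-extension and the anticyclotomic $\Z_p^r$-extension of $K_0$. Thus $d=r+1$ and $\Gamma=\Gamma^+\times\Gamma^-$, where $c$ acts on $\Gamma^\pm$ as $\pm1$ and $\Gamma^+\cong\Z_p$. Choose $\kappa$ as in Lemma \ref{kummer}. For $h\in G_{L_1}$, let $W(h)$ be the cokernel of the matrix
\begin{equation}\label{matrix}
\begin{pmatrix}
\gamma(h)-1&0&\kappa_1(h)&\cdots&\kappa_r(h)\\
0&\gamma(h^c)-1&\kappa_1(h^c)&\cdots&\kappa_r(h^c)
\end{pmatrix}
\end{equation}
over $\Omega$. For $y\in G_{K_0}$ one has
\[
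\kappa(yhy^{-1})=\rho(y)\kappa(h)+(1-\gamma(h)^{-1})\kappa(y),
\]
and replacing $h$ by $h^c$ interchanges the rows. So the isomorphism class of $W(h)$ depends only on the conjugacy class of $h$ in $G_{F_0}$.

The next lemma is proved by a general position argument in the manner of Eisenbud and Evans \cite{EE73}. The difficulty is that the second row of \eqref{matrix} may be determined by the first.

\begin{lemma}\label{generic}
The set of $h\in G_{L_1}$ for which $W(h)$ is finite is open and has full Haar measure.
\end{lemma}

\begin{proof}
The module $W(h)$ is finite if and only if $\m^nW(h)=\m^{n+1}W(h)$ for some $n$. For fixed $n$ this depends only on \eqref{matrix} modulo $\m^{n+1}$, so the set is open.

The map $\gamma$ identifies $G_{L_1}/N$ with $\Gamma$, and almost every element of $\Gamma$ has non-trivial components in both $\Gamma^+$ and $\Gamma^-$. Fix such an element $\delta$. By Fubini's theorem it suffices to show that $W(h)$ is finite for almost all $h$ in the coset $\gamma^{-1}(\delta)$ of $N$. By Lemma \ref{kummer}, the last $r$ columns of \eqref{matrix} are independent random variables on this coset. The $j$-th is uniformly distributed on a compact group $C_j$, which is either $\Omega^2$ or $\{(x,\varepsilon_j\iota(x)):x\in\Omega\}$.

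We first prove the following claim. \textit{Let $\fP\ne\m$ be a prime of $\Omega$ that contains $\delta-1$ or $\delta^c-1$, and let $(a,b)$ be a non-zero pair of elements of $\Omega/\fP$. Then the set of $(x,y)\in C_j$ with $ax+by=0$ in $\Omega/\fP$ has measure zero.}

This set is a closed subgroup, so we must show that it is not open. The ring $\Omega/\fP$ is a domain in which no power of $\m$ vanishes, and this settles the case $C_j=\Omega^2$. In the other case, put $\ell(x):=ax+\varepsilon_jb\,\iota(x)$ and suppose that $\ell$ vanishes on $\m^n$. Then $b\neq0$. For $x\in\m^n$ and $y\in\Omega$ we have
\[
0=\ell(xy)-y\,\ell(x)=\varepsilon_jb\,\iota(x)\,(\iota(y)-y).
\]
Hence $\iota(y)\equiv y$ modulo $\fP$ for all $y$. As $\iota$ inverts $\Gamma^-$ and $p$ is odd, $\Gamma^-$ has trivial image in $(\Omega/\fP)^\times$. The same is then true of the non-trivial $\Gamma^+$-component of $\delta$, and so of an open subgroup of $\Gamma$. This forces $\fP=\m$, a contradiction. The claim is proved.

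For $0\le j\le r$, let $W_j$ be the cokernel of the first $j+2$ columns of \eqref{matrix}. For a prime $\fP$ of $\Omega$, let $\nu_j(\fP)\in\{0,1,2\}$ be the dimension of the fibre of $W_j$ at $\fP$. The sets
\[
Z_{j,i}:=\{\fP:\nu_j(\fP)\geq i\}\qquad(i\geq1)
\]
are closed, and they decrease with $j$. We show by induction on $j$ that, almost surely,
\begin{equation}\label{dim}
\dim Z_{j,i}\leq\max(0,d-i-j)\qquad\text{for all }i\geq1.
\end{equation}
For $j=0$ this holds because $\delta$ and $\delta^c$ are $\Z_p$-linearly independent, so that $(\delta-1,\delta^c-1)$ has height two.

Assume \eqref{dim} for some $j<r$, and fix the first $j+2$ columns. Suppose that $e:=d-i-j\geq1$; otherwise there is nothing to prove for this $i$. The set $Z_{j,i}$ has only finitely many points $\fP$ with $\dim\Omega/\fP=e$. At each of them $\nu_j(\fP)=i$, by \eqref{dim} for $i+1$. In particular, the first $j+2$ columns satisfy a non-trivial linear equation modulo $\fP$. By the claim, the next column almost surely does not satisfy it. Then $\nu_{j+1}(\fP)=i-1$ at all these points, so $\dim Z_{j+1,i}\le e-1$. This completes the induction.

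Since $d=r+1$, the case $j=r$, $i=1$ of \eqref{dim} says that $W(h)$ is finite.
\end{proof}

A prime $q\in\cQ$ splits in $K_0$ as $\q\bar\q$, and both factors are $\chi$-split. If $h\in G_{L_1}$ is a Frobenius element at $\q$, then $h^c$ is one at $\bar\q$. Put $K:=K_q$ and $\cK:=K\cK_0$. By Proposition \ref{presentation}, with $Q=\{\q,\bar\q\}$ and $\varphi'=1$, the module $X(\cK)$ is the cokernel of a $2\times(r+2)$ matrix over $\Lambda'$, and
\begin{equation}\label{mod pi}
X(\cK)/\pi X(\cK)\cong W(h).
\end{equation}

Let $\cQ'$ be the set of $q\in\cQ$ for which $W(h)$ is finite. For each $n$, the condition $\m^nW(h)=0$ depends only on the conjugacy class of $h$ in a finite quotient of $G_{F_0}$. By Lemma \ref{generic} its measure in $G_{L_1}$ tends to one as $n\to\infty$. Chebotarev's theorem therefore shows that $\cQ'$ has relative density one in $\cQ$.

Let $q\in\cQ'$ and suppose that $X(K)\ne0$. By \eqref{mod pi}, the non-zero module $X(\cK)$ is finitely generated over $\cO[\zeta]$. Its support is defined by the maximal minors of a $2\times(r+2)$ matrix, so each component has codimension at most $r+1$, by the bound of Macaulay and Eagon-Northcott \cite{EN62}. As $\dim\Lambda'=r+2$, the module $X(\cK)$ is infinite, and thus has positive $\cO$-rank.

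It follows that every prime of $\Lambda$ in the support of $X(\cK)$ has height at least $r+1\geq3$, and that some minimal prime of the support does not contain $p$. Thus $X(\cK)$ is pseudo-null, and $U(\cK)[1/p]$ is not projective, by \eqref{pd}. Both parts of Proposition \ref{obstruction} therefore apply to $\cK$. For $M\subset\cK$, the projection from $\bigwedge^gU(\widetilde K)$ to $\bigwedge^gU(M)$ factors through $\bigwedge^gU(\cK)$. This proves claim (ii).

Let $\widetilde\Lambda$ be the Iwasawa algebra of $\widetilde K/K$. The kernel of $\widetilde\Lambda\to\Lambda$ is generated by $\dim\widetilde\Lambda-\dim\Lambda$ elements, and $X(\widetilde K)\otimes_{\widetilde\Lambda}\Lambda=X(\cK)$ by Lemma \ref{complex}. Hence the support of $X(\widetilde K)$ also has codimension at least $r+1$, and it has a minimal prime that does not contain $p$. Claim (i) follows from \eqref{pd}.

Finally, let $q\in\cQ$ be arbitrary. By \eqref{mod pi} and Nakayama's lemma, $X(K_q)\ne0$ if and only if $\kappa(h)$ and $\kappa(h^c)$ are linearly dependent modulo $\m$. This holds on the open subgroup of $G_{L_1}$ where both vanish modulo $\m$, and hence for a set of $q$ of positive density. If $L_0$ is a CM field, it holds for every $h$, by Lemma \ref{kummer}(ii). Theorem \ref{main} is proved. \qed

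\subsection{Unconditional counterexamples}

\begin{corollary}\label{every p}
For every odd prime $p$ there are infinitely many CM fields $K$ of degree $2p^2$, unramified at $p$, such that the Perrin-Riou-Stark Conjecture is false for the quadratic character of $K(\sqrt{2p})/K$. For these fields it remains false after inverting $p$.
\end{corollary}

\begin{proof}
Let $\chi$ be the character of $\Q(i,\sqrt{2p})/\Q(i)$. It is ramified at each $p$-adic place. It is non-trivial on $G_{\Q(\mu_{4p})}$, since $\Q(\mu_{4p})$ contains $\sqrt p$ but not $\sqrt2$. In particular, Hypothesis \ref{adm} holds.

The module $X(\Q(i))$ is the sum of the $p$-parts of the class groups of the quadratic fields of discriminant $\pm8p$. Dirichlet's formula gives
\[
h(-8p)=\frac12\sum_{0<a<4p}\Bigl(\frac{-8p}{a}\Bigr)\le p-1,
\]
and the bound $h(D)\le\sqrt D/2$ for real quadratic fields \cite{Le94} gives $h(8p)<p$. So $X(\Q(i))=0$.

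The construction in Lemma \ref{aux}(ii) now gives an imaginary abelian field $K_0$ of degree $2p$, unramified at $p$, that satisfies Hypothesis \ref{base}. The field $L_0$ is abelian, hence CM. So Theorem \ref{main}(ii) applies to $K_q$ for every $q\in\cQ'$.
\end{proof}

\begin{remark}
For $p=3$ one may instead take $K_0=\Q(\mu_5)$ and $L_0=K_0(\sqrt3)$, which has index two in the field $\Q(\mu_{60})$ of class number one. This gives counterexamples of degree $12$.
\end{remark}

\section{Prescribed towers and CM elliptic curves}\label{sec5}

\subsection{Prescribed towers}

If $d=1$, then $U(\cK)$ is a second syzygy over a regular local ring of dimension two, and so is free. The next result shows that this breaks down as soon as $d=2$.

\begin{theorem}\label{prescribed}
Assume Hypothesis \ref{base} and $\chi^c\neq\chi$. Let $\cK_0/K_0$ be any $\Z_p^d$-extension with $d\geq2$ that contains the cyclotomic $\Z_p$-extension. Then there is a CM extension $K/K_0$ of $p$-power degree, in which all $p$-adic places split completely, such that $\cK:=K\cK_0$ has the following properties.
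\begin{enumerate}[label=(\roman*)]
\item $X(\cK)\cong\F$, and $U(\cK)$ has projective dimension $d-1$.
\item The cokernel of $U(\cK)\to U(K)$ is isomorphic to $\F^d$.
\item If $(K,\chi)$ satisfies Hypothesis \ref{index}, then $p^n\eta_K$ lies in the image of $\bigwedge^gU(\cK)$ if and only if $n\geq d-1$. In particular, ${\rm PRS}(\cK,\chi)$ is false.
\end{enumerate}
\end{theorem}

\begin{proof}
As $\chi^c\ne\chi$, the character $\chi$ is not a power of $\omega$, so Lemma \ref{aux} applies. Applying Lemma \ref{aux}(ii) repeatedly, we may assume that $r\geq2d+1$. Choose $\kappa$ by applying Lemma \ref{kummer} to $\widetilde K_0$ and projecting to $\cK_0$. Write $\bar\kappa$ for its reduction modulo $\m$.

We first choose $h_0,\dots,h_d\in G_{L_1}$ such that
\begin{enumerate}[label=(\alph*)]
\item $\gamma(h_1),\dots,\gamma(h_d)$ is a basis of $\Gamma$;
\item up to scalars, the only linear relation among the $2d+2$ vectors $\bar\kappa(h_j),\bar\kappa(h_j^c)\in\F^r$ is that their sum is zero.
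\end{enumerate}
Condition (a) can be met since $p\nmid[L_1:K_0]$, and it is unaffected if we multiply the $h_j$ by elements of $G_{L_1\widetilde K_0}$. In case (i) of Lemma \ref{kummer} we can then prescribe all the vectors in (b) freely. In case (ii) we can prescribe $\bar\kappa(h_j)$, and $\bar\kappa(h_j^c)=\iota(\bar\kappa(h_j))$, where $\iota$ is non-trivial on $\F$. Take $e\in\F^\times$ with $\iota(e)=-e$, and take $\iota$-invariant vectors $x_j,y_j\in\F^r$ whose only relation is $\sum_jx_j=0$. Then $\bar\kappa(h_j):=x_j+ey_j$ satisfies (b).

Conditions (a) and (b) are open. By Chebotarev's theorem we may therefore assume that $h_j$ is a Frobenius element at a prime $\q_j$ of $K_0$, where the primes $q_j$ of $F_0$ below the $\q_j$ are distinct, prime to $p$ and split completely in $L_1$.

By Lemma \ref{aux}(i) there are characters $\varphi,\varphi'\colon G_{F_0}\to\mu_p$ with the following properties. Both are trivial at the $p$-adic places, and outside $\{q_0,\dots,q_d\}$ they ramify only at auxiliary primes. The character $\varphi$ ramifies at every $q_j$. The character $\varphi'$ is trivial at $q_1,\dots,q_d$, and is unramified and non-trivial at $q_0$.

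Apply Proposition \ref{presentation} to their restrictions to $G_{K_0}$. Here $Q=\{\q_j,\bar\q_j:0\le j\le d\}$ and $m=2d+2$. By (b), the reduction of $B_i$ modulo $\m'$ has rank $m-1$. Its left kernel is spanned by a vector $v=(v_\q)_{\q\in Q}$ that has no zero entry and does not depend on $i$.

Choose $m-1$ columns of $B_i$ that are independent modulo $\m'$, and a lift $\tilde v$ of $v$ that annihilates them. Then $\tilde v$ identifies the cokernel of $\Theta_i$ with $\Lambda'/I_i$, where $I_i\subseteq\m'$ is generated by the entries of $\tilde v\,\Theta_i$. Modulo $\m'^2$, the entry in column $\q_j$ is
\[
\ell_{j,i}:=-v_{\q_j}\bigl((\gamma(h_j)-1)+i(\varphi'(h_j)-1)\bigr)+a_j\pi,
\]
where $a_j\in\F$ does not depend on $i$, by Proposition \ref{presentation}(ii).

For $1\le j\le d$ the element $\ell_{j,i}$ is independent of $i$. By (a), these $d$ elements and $\pi$ form a basis of $\m'/\m'^2$. On the other hand, $\ell_{0,1}-\ell_{0,0}$ is a non-zero multiple of $\pi$. So for at least one $i\in\{0,1\}$ the elements $\ell_{0,i},\dots,\ell_{d,i}$ span $\m'/\m'^2$, and then $I_i=\m'$. For $K:=K^{(i)}$ we get $X(\cK)\cong\F$, and claim (i) follows from \eqref{pd}.

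By Lemma \ref{complex}, the cokernel of $U(\cK)\to U(K)$ is
\[
\Tor_1^\Lambda(X(\cK),\cO)=H_1(\Gamma,\F)\cong\F^d .
\]
This proves (ii), and shows that the image of $\bigwedge^gU(\cK)$ in $\bigwedge^g_\cO U(K)$ is $p^d\bigwedge^g_\cO U(K)$. Since $X(K)\cong\F$, Lemma \ref{units} and \eqref{z1} show that $\eta_K$ generates $p\bigwedge^g_\cO U(K)$. Claim (iii) follows.
\end{proof}

\begin{remark}\label{twists}
Under Hypothesis \ref{index}(b), the family $(\eta_M)_M$ in Theorem \ref{prescribed} is a unit multiple of $z$. As $X(\cK)$ is finite, $z$ has non-zero specialisation at every continuous character of $\Gamma$. The image of $\bigwedge^gU(\cK)$ consists of non-unit multiples of $z$. So \textit{no} twist of the Rubin-Stark family by a character of $\Gamma$ is an integral combination of exterior products of twists of elements of $U(\cK)$. The higher-rank Soul\'e twist of \cite[Def.~3.16]{BBS} therefore cannot in general be computed by twisting norm-coherent units one at a time.
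\end{remark}

\subsection{CM elliptic curves}

We end with the setting of \cite{Buy18}, in which $p$ is a supersingular prime of a CM elliptic curve and splits completely in the totally real base field.

\begin{corollary}\label{elliptic}
Let $E/\Q$ be an elliptic curve with complex multiplication by the ring of integers of an imaginary quadratic field $K_0$. Let $p\geq5$ be a prime of good reduction that is inert in $K_0$, and suppose that the $p$-Selmer group of $E/K_0$ is trivial. Let $\chi$ be the Teichm\"uller lift of the character $G_{K_0}\to\F_{p^2}^\times$ given by $E[p]$.

Then there is a totally real field $F$ in which $p$ splits completely such that, for $K:=K_0F$ and its $\Z_p^2$-extension $\cK:=F\widetilde K_0$, the module $U(\cK)$ is not free. If the Rubin-Stark Conjecture holds for all finite abelian extensions of $K$, then both ${\rm PRS}(\cK,\chi)$ and ${\rm PRS}(\widetilde K,\chi)$ are false.
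\end{corollary}

\begin{proof}
By Lubin-Tate theory, $\chi$ has order $p^2-1$ on the inertia group at $p$. So Hypothesis \ref{adm} holds, and $\chi^c=\chi^p\neq\chi$.

If $X(K_0)\neq0$, then $H^1(K_0,E[p])$ contains a non-zero class that is everywhere unramified. At a prime of bad reduction, inertia acts through a non-trivial subgroup of $\cO_{K_0}^\times$, which injects into $\F_{p^2}^\times$. Thus $E[p]$ has no non-zero inertia invariants at these primes or at $p$, and the class is locally trivial there. At every other prime the Selmer condition is the unramified one. So the class lies in the $p$-Selmer group, a contradiction.

Hence Hypothesis \ref{base} holds, and we apply Theorem \ref{prescribed} with $\cK_0=\widetilde K_0$.
\end{proof}

\begin{remark}
If $L(E/\Q,1)\neq0$, then the Selmer group in Corollary \ref{elliptic} is trivial for all but finitely many $p$, by the theorems of Coates and Wiles \cite{CW77} and Rubin \cite{Rub87}. So the freeness of the two-variable module asserted in \cite[Rem.~2.16]{Buy18} also fails in general. We make no claim against the signed main conjectures that are studied in \cite{BL15} and \cite{Buy18}.
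\end{remark}

\end{document}
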